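\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\Tr{{\rm Tr}\,}
\def\Var{{\rm Var}}
\def\dv{{\rm div}\,}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{POINCAR\'E INEQUALITIES AND LYAPUNOV BOUNDS \\ IN ALL DIRECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every isotropic random vector with a Poincar\'e-type inequality, and hence
every isotropic convex body, is shown to admit a random orthonormal basis in
which a Lyapunov-type bound holds for all weighted sums at once. No symmetry
is assumed, and the power of the Lyapunov fraction is optimal. It follows
that the non-Gaussian directions are covered by $O(n)$ spherical caps. We
also characterize the laws of coefficients for which the central limit
theorem holds for all convex bodies, and approximate every marginal by
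a sparse part plus an independent normal variable.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Consider a random vector $X=(X_1,\dots,X_n)$ in $\R^n$ with mean zero and
identity covariance matrix. Such vectors will be called isotropic. For
$\theta$ on the unit sphere $\S^{n-1}$, let $F_\theta$ be the distribution
function of the weighted sum
$$
S_\theta=\ip{X}{\theta}=\theta_1X_1+\dots+\theta_nX_n .
$$
Our question is for which $\theta$ it is close to the standard normal
distribution function $\Phi$. Besides the Kolmogorov and Kantorovich distances
$$
\rho(F,G)=\sup_x|F(x)-G(x)|,\qquad W(F,G)=\int_{-\infty}^\infty|F(x)-G(x)|\,dx,
$$
we use the Zolotarev distance between laws on a Euclidean space,
$$
\zeta_3(\mu,\mu')=\sup\Big\{\int h\,d(\mu-\mu'):\ h\in C^3,\ |\nabla^3h|\le1\Big\},
$$
where tensors carry the Hilbert-Schmidt norm.

For independent $X_j$ the answer is classical. By the Lyapunov and
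Berry-Esseen theorems, in every direction
\begin{equation}
\zeta_3(F_\theta,\Phi)+\rho(F_\theta,\Phi)\,\le\,
c\,\max_j\E|X_j|^3\ \sum_{j=1}^n|\theta_j|^3. \tag{1.1}
\end{equation}
Thus a normal law can fail to appear only if $\theta$ has a large coordinate.

For dependent summands one lets $\theta$ be random, following Sudakov
\cite{Su}. This idea led to the central limit theorem for convex bodies,
cf.\ \cite{ABP}, \cite{K1}, \cite{K2}. Suppose that $X$ satisfies the
Poincar\'e-type inequality
\begin{equation}
\lambda_1\Var(u(X))\le\E\,|\nabla u(X)|^2 \tag{1.2}
\end{equation}
for all smooth $u$, with $\lambda_1>0$. Bobkov, Chistyakov and G\"otze
\cite{BCG} proved that the mean of $\rho(F_\theta,\Phi)$ over the sphere is
then at most $c\lambda_1^{-1}(\log n)/n$. For log-concave $X$, Klartag
\cite{K4} has obtained the optimal rate $c/n$, found earlier for independent
summands in \cite{KS}. Moreover, the K-L-S conjecture is now a theorem:
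\begin{equation}
\lambda_1\ge c\quad\text{for all isotropic log-concave $X$, in all dimensions.}
\tag{1.3}
\end{equation}
We refer to Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, who build on
work of Song and Zhang, and also to \cite{BK}. Below, (1.3) is used only
in statements about log-concave vectors.

These results do not tell which directions are Gaussian. Bounds explicit in
$\theta$ are available when symmetries of $X$ single out a system of
coordinates, cf.\ \cite{MM}, \cite{M}, \cite{GS}, \cite{K3}, \cite{G}.
For example, $\rho(F_\theta,\Phi)\le c\sum\theta_j^4$ for unconditional
log-concave $X$ (\cite{K3}). As pointed out in \cite{AL}, little is known
beyond such cases. Our main result says that suitable coordinates always
exist, provided that the basis is allowed to be random. For a subspace $E$,
let $P_E$ be the orthogonal projection onto $E$, $\mu_E$ the law of $P_EX$,
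and $\gamma_E$ the standard Gaussian measure on $E$.

\vskip4mm
{\bf Theorem 1.1.} {\sl Let $X$ be isotropic and satisfy $(1.2)$. There is
a random orthonormal basis $e_1,\dots,e_n$ of $\R^n$ such that, for every
$\theta\in\S^{n-1}$,
\begin{equation}
\zeta_3(F_\theta,\Phi)\le\frac{10}{\lambda_1}\sqrt{L(\theta)},\qquad
L(\theta)=\E\sum_{j=1}^n|\ip{\theta}{e_j}|^3. \tag{1.4}
\end{equation}
With the same basis, for every subspace $E$ of any dimension $d$,
\begin{equation}
\zeta_3(\mu_E,\gamma_E)\le\frac{10}{\lambda_1}\,d^{3/4}\sqrt{L(E)},\qquad
L(E)=\E\sum_{j=1}^n|P_Ee_j|^3. \tag{1.5}
\end{equation}}

The square root, which distinguishes (1.4) from (1.1), cannot be replaced
by a higher power, even for log-concave $X$ (Proposition 8.1).
Smoothing gives
\begin{equation}
\rho(F_\theta,\Phi)\le c\,\lambda_1^{-1/4}L(\theta)^{1/8},\qquad
\|\mu_E-\gamma_E\|_{\rm TV}\le c\,d^{3/2}L(E)^{1/8}, \tag{1.6}
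\end{equation}
where in the second bound $X$ is log-concave. This is a deterministic form
of the central limit theorem for convex bodies. We do not claim that the
exponents in (1.6) are optimal. Note also that $L(\theta)\ge n^{-1/2}$, so
Theorem 1.1 does not contain the rate $1/n$ for uniformly distributed
$\theta$. Its purpose is to reach the directions which the uniform measure
does not see.

Concentration on the sphere shows that the exceptional directions have
exponentially small measure. This still leaves room for exponentially many
of them which are almost orthogonal. In fact there are only $O(n)$.

\vskip4mm
{\bf Theorem 1.2.} {\sl Let $X$ be isotropic and satisfy $(1.2)$, and let
$0<\ep\le1$. There is a set $V$ of at most $128\,(\lambda_1\ep)^{-2}\,n$ unit
vectors such that, for $\theta\in\S^{n-1}$,
$$
\max_{v\in V}|\ip{\theta}{v}|\le2^{-13}(\lambda_1\ep)^4
\quad\Longrightarrow\quad\zeta_3(F_\theta,\Phi)\le\ep .
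$$}

This is a Lindeberg condition for an arbitrary convex body. The coordinate
directions of the cube show that the linear growth in $n$ is necessary.

Next, one may ask which probability measures $\pi$ on $\S^{n-1}$ can replace
the uniform one. The case of directions drawn from an isotropic log-concave
law was raised in \cite{JLV}. Put
$$
\ell(\pi)=\max\int\sum_{j=1}^n|\ip{\theta}{u_j}|^3\,d\pi(\theta),
$$
where the maximum is over all orthonormal bases $u_1,\dots,u_n$.

\vskip4mm
{\bf Theorem 1.3.} {\sl For probability measures $\pi_n$ on $\S^{n-1}$, the
following properties are equivalent as $n\to\infty$:

{\rm (i)} $\int\rho(F_\theta,\Phi)\,d\pi_n\to0$ uniformly over all isotropic
log-concave $X$;

{\rm (ii)} the same holds uniformly over $X$ equidistributed in rotations of
$[-\sqrt3,\sqrt3]^n$;

{\rm (iii)} $\ell(\pi_n)\to0$.

\noindent
Moreover, with the supremum taken over isotropic log-concave $X$,
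\begin{equation}
\frac1{40}\,\ell(\pi)^2\le\sup_X\int\zeta_3(F_\theta,\Phi)\,d\pi(\theta)
\le c\sqrt{\ell(\pi)}. \tag{1.7}
\end{equation}}

In this sense cubes are the only obstruction to the central limit theorem.
Finally, the exceptional marginals can be described as well. As in the
independent case, they split into a few large summands and a Gaussian remainder.

\vskip4mm
{\bf Theorem 1.4.} {\sl For all $\ep,\lambda>0$ there is $s=s(\ep,\lambda)$
with the following property. For any $n$ and any isotropic $X$ in $\R^n$ with
$\lambda_1\ge\lambda$, there is a set $V$ of at most $sn$ unit vectors such
that every $\theta\in\S^{n-1}$ can be written as $\theta=\eta+w$, where
$\eta\perp w$, $\eta$ is a linear combination of at most $s$ elements of $V$,
and
$$
W\big(F_\theta,\ {\rm Law}(\ip{X}{\eta}+|w|Z)\big)\le\ep .
$$
Here $Z$ is standard normal and independent of $X$.}

\vskip4mm
The basis in Theorem 1.1 is obtained by duality, in the spirit of Pietsch's
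factorization theorem. The dual problem concerns a family of directions
whose cubic moments are dominated by a quadratic form $M$. If $M$ is
a multiple of the identity, Stein's identity and Schur's test suffice.
In general a direction has components on many spectral scales of $M$, and
the Poincar\'e inequality gives a dimension factor for only one index of
a third derivative. We replace $X$ by a Gaussian vector scale by scale, in
such an order that this index always belongs to the highest scale. The
interactions between the scales then decay geometrically.

Section 2 contains the replacement scheme, Section 3 the duality and two
facts about isotropic measures, and Section 4 the estimate across scales.
Cumulants are treated in Section 5, and the theorems are proved in Sections
6-7. In Section 8 we discuss optimality and give explicit bounds for
incoherent systems of directions and for bodies with symmetries.

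Throughout, $|\cdot|$ is the Euclidean or Hilbert-Schmidt norm, and $c$
stands for positive absolute constants, not always the same. The vector $X$
is isotropic and satisfies (1.2). Then $\lambda_1\le1$, and $|X|$ has a finite
exponential moment (\cite{GM}), so (1.2) applies to $C^1$ functions which
grow at most polynomially together with their gradients.

\section{{\bf Lindeberg's Scheme under a Poincar\'e Inequality}}

\noindent
The first lemma is the estimate behind the construction of Stein kernels by
Courtade, Fathi and Pananjady \cite{CFP} and, in the second order, by Fathi
\cite{F}. We need to keep track of the range of the vector field.

\vskip4mm
{\bf Lemma 2.1.} {\sl If $g$ is a $C^2$ map from $\R^n$ into a subspace $E$
with bounded second derivatives, then
$$
\big|\E\,[\ip{X}{g(X)}-\dv g(X)]\big|\le
\lambda_1^{-1}\sqrt{\dim E}\ \sup_x|\nabla^2g(x)|.
$$}

{\bf Proof.} Let $A$ be the mean of the Jacobian matrix of $g$ at $X$, and
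put $g_0(x)=g(x)-\E g(X)-Ax$. This map takes values in $E$. Since
$\E\ip{X}{AX}=\Tr A=\E\,\dv g(X)$, the expectation in question equals
$\E\ip{P_EX}{g_0(X)}$. Both $g_0(X)$ and $\nabla g_0(X)$ have mean zero, so
two applications of (1.2) give
$\E|g_0(X)|^2\le\lambda_1^{-2}\,\E|\nabla^2g(X)|^2$. Now use Cauchy's
inequality and $\E|P_EX|^2=\dim E$. \qed

\vskip4mm
{\bf Proposition 2.2.} {\sl Let $P_k$, $k\in\mathbb Z$, be mutually
orthogonal projections of ranks $n_k$ whose sum is the identity. Let $Y$ be
a standard Gaussian vector in $\R^n$. If $\Psi\in C^3(\R^n)$ has bounded
third derivatives, then
$$
|\E\Psi(X)-\E\Psi(Y)|\le\frac1{\lambda_1}\sum_k\sqrt{n_k}\ \sup_x
\Big(\sum_{l,m\le k}\big|(P_k\otimes P_l\otimes P_m)\nabla^3\Psi(x)\big|^2
\Big)^{1/2}.
$$}

{\bf Proof.} Take $Y$ independent of $X$. For $0\le t\le1$ put
$X_{k,t}=RX+R'Y$, where
$$
R=\sum_{l<k}P_l+tP_k,\qquad R'=\sqrt{1-t^2}\,P_k+\sum_{l>k}P_l .
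$$
We have $X_{k,1}=X_{k+1,0}$, and these paths together join $Y$ to $X$.
For $0<t<1$, Gaussian integration by parts gives
$$
\frac d{dt}\,\E\Psi(X_{k,t})=\E\ip{P_kX}{\nabla\Psi(X_{k,t})}
-t\,\E\,\Tr\big(P_k\nabla^2\Psi(X_{k,t})\big).
$$
Conditionally on $Y$, the right-hand side is $\E[\ip{X}{g(X)}-\dv g(X)]$ for
$$
g(x)=P_k\nabla\Psi(Rx+R'Y),\qquad
\nabla^2g(x)=(P_k\otimes R\otimes R)\,\nabla^3\Psi(Rx+R'Y).
$$
The norm of the last tensor is at most the $k$-th supremum in the statement.
Apply Lemma 2.1, integrate over $t$, and sum over $k$. \qed

\section{{\bf Isotropic Measures on the Sphere}}

\noindent
A positive measure $\nu$ on $\S^{n-1}$ is called isotropic if
$\int vv^T\,d\nu(v)=I_n$. Such measures have mass $n$ and form a non-empty,
convex, weakly compact set. Each of them defines a norm
$$
\|w\|_\nu=\Big(\int|\ip{w}{v}|^3\,d\nu(v)\Big)^{1/3}\le|w|,\qquad w\in\R^n .
$$

\vskip2mm
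{\bf Lemma 3.1.} {\sl Let $(\phi_i)_{i\in I}$ be any family of non-negative
continuous functions on $\S^{n-1}$, and let $D_i$ be real numbers. Suppose
that $\sum p_iD_i\le\Tr M$ whenever finitely supported weights $p_i\ge0$ and
a positive definite matrix $M$ satisfy
$$
\sum_ip_i\phi_i(v)\le\ip{Mv}{v}\qquad\text{for all }v\in\S^{n-1}.
$$
Then there is an isotropic $\nu$ such that $D_i\le\int\phi_i\,d\nu$ for all
$i\in I$.}

\vskip4mm
{\bf Proof.} By compactness we may assume that $I$ is finite. If the claim
fails, the compact convex set of the vectors $(\int\phi_i\,d\nu-D_i)_{i\in I}$
misses the closed positive orthant. By separation, there are $p_i\ge0$ such
that $\phi=\sum p_i\phi_i$ satisfies
$\max_\nu\int\phi\,d\nu<\sum p_iD_i$. For positive semi-definite $A$ define
$$
\psi(A)=\sup\Big\{\int\phi\,d\sigma:\ \sigma\ge0,\ \int vv^T\,d\sigma(v)=A\Big\}.
$$
This function is finite, concave and positively homogeneous. Hence it has
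a supergradient $M$ at the interior point $I_n$, and by homogeneity
$\psi(A)\le\Tr(MA)$ for all $A$, with equality at $I_n$. Taking $A=vv^T$, we
get $0\le\phi(v)\le\ip{Mv}{v}$, while $\Tr M=\psi(I_n)<\sum p_iD_i$. For small
$t>0$ the matrix $M+tI_n$ contradicts the hypothesis. \qed

\vskip4mm
To pass from measures to bases, we use the sampling procedure for
determinantal processes of Hough, Krishnapur, Peres and Vir\'ag \cite{HKPV}.

\vskip4mm
{\bf Lemma 3.2.} {\sl For any isotropic $\nu$ there is a random orthonormal
basis $e_1,\dots,e_n$ such that, for all subspaces $E$,
$$
\int|P_Ev|^3\,d\nu(v)\le3\,\E\sum_{j=1}^n|P_Ee_j|^3 .
$$}

{\bf Proof.} Suppose that $e_1,\dots,e_j$ have been chosen, $0\le j<n$, and
let $\Pi_j$ be the projection onto their orthogonal complement. Draw $v$ from
the probability measure $\frac1{n-j}|\Pi_jv|^2\,d\nu(v)$ and put
$e_{j+1}=\Pi_jv/|\Pi_jv|$. By isotropy, the conditional mean of
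$e_{j+1}e_{j+1}^T$ is $\Pi_j/(n-j)$. By induction,
$\E\,\Pi_j=\frac{n-j}{n}I_n$. Using $|\Pi_jv|\le1$ and then Jensen's
inequality, we obtain
$$
\E|P_Ee_{j+1}|^3\ge\frac1{n-j}\int\E|P_E\Pi_jv|^3\,d\nu(v)
\ge\frac{(n-j)^2}{n^3}\int|P_Ev|^3\,d\nu(v).
$$
The coefficients on the right add up to at least $1/3$. \qed

\vskip4mm
{\bf Lemma 3.3.} {\sl Let $\nu$ be isotropic, $0<\delta\le1$ and
$\tau=\delta^2/8$. There is a set $V$ of at most $4n/\delta$ unit vectors such
that $\|w\|_\nu^3<\delta$ for every unit vector $w$ with
$|\ip{w}{v}|\le\tau$ for all $v\in V$.}

\vskip4mm
{\bf Proof.} Let $V$ be a finite set of unit vectors with
$\|v\|_\nu^3\ge\delta$ whose pairwise inner products do not exceed $\tau$ in
absolute value. It suffices to show that ${\rm card}\,V\le4n/\delta$, since
a maximal set of this kind then has the required property.

For $u\in\S^{n-1}$ put $J=\{v\in V:|\ip{u}{v}|>\delta/2\}$ and
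$b(u)=\sum_{v\in J}\ip{u}{v}^2$. Then ${\rm card}\,J\le4b(u)/\delta^2$. On the
other hand, $b(u)$ is at most the operator norm of the Gram matrix of $J$, so
$$
b(u)\le1+\tau\,{\rm card}\,J\le1+b(u)/2 .
$$
Thus $b(u)\le2$. By isotropy, for each $v\in V$,
$$
\delta\le\int|\ip{u}{v}|^3\,d\nu(u)\le\frac\delta2+
\int_{|\ip{u}{v}|>\delta/2}\ip{u}{v}^2\,d\nu(u).
$$
Summing over $v$, we get $\frac\delta2\,{\rm card}\,V\le\int b\,d\nu\le2n$. \qed

\section{{\bf Sums of Tensors on Different Scales}}

\noindent
Fix finitely many weights $p_i\ge0$ and a positive definite matrix $M$. Let
$P_k$, $k\in\mathbb Z$, be the spectral projection of $M$ for the interval
$(8^{k-1},8^k]$, and let $n_k$ be its rank. Then
\begin{equation}
\sum_k8^kn_k\le8\,\Tr M. \tag{4.1}
\end{equation}
We say that a family of $n\times d_i$ matrices $A_i$ is dominated if
$\sum_ip_i|A_i^Tv|^3\le\ip{Mv}{v}$ for all $v\in\S^{n-1}$. In this case
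\begin{equation}
\Big(\sum_ip_i|A_i^TP_kv|^3\Big)^{1/3}\le2^k|P_kv|,\qquad v\in\R^n. \tag{4.2}
\end{equation}

\vskip2mm
{\bf Proposition 4.1.} {\sl Let $(A_i)$, $(B_i)$, $(C_i)$ be dominated
families of $n\times d_i$ matrices, and let $a_i\in\R$. There are numbers
$Q_k\ge0$ such that
\begin{equation}
\sum_k\sqrt{n_kQ_k}\le
\Big(32\,\Tr M\,\sum_ip_ia_i^2\,|A_i|\,|B_i|\,|C_i|\Big)^{1/2} \tag{4.3}
\end{equation}
and, for every $k$, every Euclidean space $H$ and all tensors
$T_i\in(\R^{d_i})^{\otimes3}\otimes H$ with $|T_i|\le1$,
\begin{equation}
\sum_{l,m\le k}\Big|\sum_ip_ia_i\,
(P_kA_i\otimes P_lB_i\otimes P_mC_i\otimes I_H)\,T_i\Big|^2\le Q_k. \tag{4.4}
\end{equation}}

{\bf Proof.} Fix $k,l,m$ and put
$$
\alpha_{ij}=|A_i^TP_kA_j|,\qquad\beta_{ij}=|B_i^TP_lB_j|,\qquad
\gamma_{ij}=|C_i^TP_mC_j| .
$$
These numbers are symmetric in $i,j$. Expanding the square and using
$2|a_ia_j|\le a_i^2+a_j^2$, we see that the $(l,m)$-term in (4.4) is at most
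$$
\sum_{i,j}p_ip_j\,|a_ia_j|\,\alpha_{ij}\beta_{ij}\gamma_{ij}\le
\sum_ip_ia_i^2\sum_jp_j\,\alpha_{ij}\beta_{ij}\gamma_{ij}.
$$
If $v_r$ are the columns of $A_i$, then
$\alpha_{ij}^2=\sum_r|A_j^TP_kv_r|^2$. By the triangle inequality in
$L^{3/2}(p)$ and (4.2),
$$
\Big(\sum_jp_j\alpha_{ij}^3\Big)^{2/3}\le4^k\sum_r|P_kv_r|^2=4^k|P_kA_i|^2 .
$$
The same applies to $\beta_{ij}$ and $\gamma_{ij}$. By H\"older's inequality,
(4.4) therefore holds with
$$
Q_k=\sum_ip_ia_i^2\sum_{l,m\le k}2^{k+l+m}\,|P_kA_i|\,|P_lB_i|\,|P_mC_i| .
$$
Now
$$
\sum_k8^{-k}Q_k=\sum_ip_ia_i^2\sum_k|P_kA_i|\,
\Big(\sum_{l\le k}2^{l-k}|P_lB_i|\Big)\Big(\sum_{m\le k}2^{m-k}|P_mC_i|\Big).
$$
As sequences in $k$, the three factors in the inner sum have, respectively,
$\ell^2$-norm $|A_i|$, $\ell^2$-norm at most $2|B_i|$ (by Young's inequality),
and $\ell^\infty$-norm at most $2|C_i|$. Hence
$$
\sum_k8^{-k}Q_k\le4\sum_ip_ia_i^2\,|A_i|\,|B_i|\,|C_i| .
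$$
Together with (4.1) and Cauchy's inequality, this gives (4.3). \qed

\section{{\bf Cumulant Tensors}}

\noindent
This section is needed for Theorem 1.4 only. Let
$\Lambda(z)=\log\E\,e^{\ip{X}{z}}$, which is smooth near zero, and let
$K_q=\nabla^q\Lambda(0)$. The $q$-th cumulant of $\ip{X}{u}$ is
$K_q(u,\dots,u)$. Bounds of the following type, and the Appell polynomials
used here, play a central role in \cite{BKL} and \cite{BK}. When (1.2) is
given, the argument is short.

\vskip4mm
{\bf Lemma 5.1.} {\sl For $q\ge2$ and $v\in\R^n$,
$$
|K_q(v,\cdot,\dots,\cdot)|\le b_q|v|,\qquad b_q=(q-1)!\,\lambda_1^{-(q-1)/2}.
$$}

{\bf Proof.} Put $H_q(x)=\nabla_z^q\,e^{\ip{z}{x}-\Lambda(z)}|_{z=0}$. For
$q\ge1$ we have $\E H_q(X)=0$ and, for any symmetric tensor $T$,
$$
\partial_j\ip{H_q}{T}=q\,\ip{H_{q-1}}{T_j},
$$
where $T_j$ is obtained from $T$ by fixing its first index at $j$. By (1.2)
and induction, $\E\ip{H_q(X)}{T}^2\le q!^2\lambda_1^{-q}|T|^2$.
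Differentiating $\partial_v\Lambda(z)=\E\ip{X}{v}\,e^{\ip{z}{X}-\Lambda(z)}$
gives $K_q(v,\cdot,\dots,\cdot)=\E\ip{X}{v}H_{q-1}(X)$. The claim follows by
Cauchy's inequality. \qed

\vskip4mm
{\bf Proposition 5.2.} {\sl For each $q\ge3$ there is an isotropic measure
$\nu_q$ such that, for all $w,u_2,\dots,u_q$ in the unit ball,
$$
|K_q(w,u_2,\dots,u_q)|\le30\,b_q\,\|w\|_{\nu_q}^{1/2}.
$$}

{\bf Proof.} Put $K=K_q/b_q$ and $H=(\R^n)^{\otimes(q-3)}$. Let the index $i$
run over all quadruples $(x_i,y_i,z_i,\xi_i)$, where $x_i,y_i,z_i$ are non-zero
vectors in $\R^n$ and $\xi_i\in H$, $|\xi_i|\le1$. Set
$$
\Delta_i=\ip{K}{x_i\otimes y_i\otimes z_i\otimes\xi_i},\qquad
r_i=|x_i|\,|y_i|\,|z_i|,\qquad a_i=\Delta_i/r_i .
$$
We check the hypothesis of Lemma 3.1 for $D_i=\Delta_i^2/(288\,r_i)$ and
$$
\phi_i(v)=|\ip{x_i}{v}|^3+|\ip{y_i}{v}|^3+|\ip{z_i}{v}|^3 .
$$
Given $p_i$ and $M$ as in that lemma, the three families $(x_i)$, $(y_i)$,
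$(z_i)$ are dominated. Write
$$
\Sigma=\sum_ip_ia_i^2r_i=\sum_{k,l,m}\ip{K}{U_{klm}},\qquad
U_{klm}=\sum_ip_ia_i\,P_kx_i\otimes P_ly_i\otimes P_mz_i\otimes\xi_i .
$$
Divide the triples $(k,l,m)$ into three classes, according to the first
position at which their maximum is attained. By Lemma 5.1, the projection of
$K$ by $P_k$ in any one index has norm at most $\sqrt{n_k}$. The tensors
$U_{klm}$ are mutually orthogonal. Hence, by (4.4) and (4.3), the first class
contributes at most
$$
\sum_k\sqrt{n_k}\,\Big(\sum_{l,m\le k}|U_{klm}|^2\Big)^{1/2}
\le(32\,\Sigma\,\Tr M)^{1/2}.
$$
The other two classes obey the same bound, after permuting the three
families. Thus $\Sigma\le288\,\Tr M$, as required.

Lemma 3.1 now yields an isotropic $\nu$ such that
$$
\ip{K}{x\otimes y\otimes z\otimes\xi}^2\le288\,|x|\,|y|\,|z|\,
\big(\|x\|_\nu^3+\|y\|_\nu^3+\|z\|_\nu^3\big),\qquad|\xi|\le1 .
$$
For $w\ne0$ take $x=w/\|w\|_\nu$, $y=u_2$, $z=u_3$ and
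$\xi=u_4\otimes\dots\otimes u_q$. This gives
$K(w,u_2,\dots,u_q)^2\le864\,\|w\|_\nu$. \qed

\section{{\bf Proof of Theorem 1.1}}

\noindent
We first show that there is an isotropic measure $\nu$ such that, for every
subspace $E$ of any dimension $d\ge1$,
\begin{equation}
\zeta_3(\mu_E,\gamma_E)^2\le32\,\lambda_1^{-2}\,d^{3/2}
\int|P_Ev|^3\,d\nu(v). \tag{6.1}
\end{equation}
Let $i$ run over all pairs $(\Theta_i,h_i)$, where $\Theta_i$ is an
$n\times d_i$ matrix with orthonormal columns, $1\le d_i\le n$, and
$h_i\in C^3(\R^{d_i})$ satisfies $|\nabla^3h_i|\le1$. With a standard Gaussian
vector $Y$ in $\R^n$, put
$$
\Delta_i=\E h_i(\Theta_i^TX)-\E h_i(\Theta_i^TY),\qquad
D_i=\frac{\lambda_1^2\Delta_i^2}{32\,d_i^{3/2}},\qquad
\phi_i(v)=|\Theta_i^Tv|^3 .
$$
It suffices to verify the hypothesis of Lemma 3.1. So let $p_i$ and $M$ be
such that the family $(\Theta_i)$ is dominated. Put $a_i=\Delta_i/d_i^{3/2}$
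and
$$
\Psi(x)=\sum_ip_ia_i\,h_i(\Theta_i^Tx).
$$
Since $|\Theta_i|=\sqrt{d_i}$, we have
$$
\Sigma:=\E\Psi(X)-\E\Psi(Y)=\sum_ip_i\,\frac{\Delta_i^2}{d_i^{3/2}}
=\sum_ip_ia_i^2\,|\Theta_i|^3 .
$$
Moreover,
$$
\nabla^3\Psi(x)=\sum_ip_ia_i\,\Theta_i^{\otimes3}\,T_i(x),\qquad
T_i(x)=\nabla^3h_i(\Theta_i^Tx),\quad|T_i(x)|\le1 .
$$
Apply Proposition 2.2 with the spectral projections $P_k$ of $M$, and then
Proposition 4.1 with $A_i=B_i=C_i=\Theta_i$ and $H=\R$. The numbers $Q_k$ do
not depend on $x$, so
$$
\Sigma\le\lambda_1^{-1}\sum_k\sqrt{n_kQ_k}\le
\lambda_1^{-1}\,(32\,\Sigma\,\Tr M)^{1/2}.
$$
This means that $\sum p_iD_i\le\Tr M$, and (6.1) follows. Lemma 3.2 turns
(6.1) into (1.5), since $\sqrt{96}<10$, and (1.4) is the case $d=1$. \qed

\vskip4mm
{\bf Proof of (1.6).} Approximating the indicator of a half-line from above
and below on an interval of length $t$, we get
$\rho(F_\theta,\Phi)\le c\,(t+t^{-3}\zeta_3(F_\theta,\Phi))$. Optimization in
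$t$ gives the first bound.

For the second one, let $f$ be an isotropic log-concave density on $\R^d$.
It is known that $f(z)\ge e^{-cd}\sup f$ for $|z|\le1/9$
(\cite[Theorem 5.14]{LV}). By log-concavity,
$f((1-t)x+tz)\ge e^{-cdt}f(x)$ for such $z$ and $0<t<1$. Given
$0<|y|<1/9$, use this with $t=9|y|$, once for $z=0$ and once for $z=y/t$. Then
$$
\int\min\{f(u),f(u+y)\}\,du\ge e^{-cdt}(1-t)^d .
$$
Hence $\int|f(u+y)-f(u)|\,du\le cd\,|y|$ for all $y$. Consequently,
convolution with $N(0,t^2I_d)$ moves $\mu_E$ and $\gamma_E$ by at most
$cd^{3/2}t$ in total variation. If $|h|\le1$, the convolution of $h$ with this
Gaussian law has third derivative of norm at most $\sqrt6\,t^{-3}$, by
Bessel's inequality for Hermite polynomials. Thus
$$
\|\mu_E-\gamma_E\|_{\rm TV}\le
c\,\big(d^{3/2}t+t^{-3}\zeta_3(\mu_E,\gamma_E)\big).
$$
The best $t$ gives $cd^{9/8}\zeta_3^{1/4}$, and it remains to use (1.5) and
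(1.3). \qed

\section{{\bf Proofs of Theorems 1.2-1.4}}

{\bf Proof of Theorem 1.2.} By (6.1),
$\zeta_3(F_\theta,\Phi)^2\le32\,\lambda_1^{-2}\|\theta\|_\nu^3$. Apply Lemma
3.3 with $\delta=(\lambda_1\ep)^2/32$. \qed

\vskip4mm
{\bf Proof of Theorem 1.3.} By Fubini's theorem,
$\int L\,d\pi\le\ell(\pi)$. So (1.3), (1.4), (1.6) and Jensen's inequality
give the upper bound in (1.7) and the implication
(iii)$\,\Rightarrow\,$(i). Clearly, (i) implies (ii).

Now choose a basis attaining $\ell(\pi)$, write $\theta_j$ for the coordinates
in it, and let $X$ be uniform in the corresponding cube. Since
$\log\frac{\sin x}{x}\le-\frac{x^2}6-\frac{x^4}{180}$ for $|x|<\pi$,
$$
\E\cos Z-\E\cos S_\theta\ge e^{-1/2}\Big(1-e^{-\frac1{20}\sum\theta_j^4}\Big)
\ge\frac1{40}\sum_j\theta_j^4\ge\frac1{40}\Big(\sum_j|\theta_j|^3\Big)^2 .
$$
The left-hand side is at most $\zeta_3(F_\theta,\Phi)$, which proves the lower
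bound in (1.7). It is also at most $W(F_\theta,\Phi)$, and
$W\le4\sqrt\rho$, because $|F_\theta(x)-\Phi(x)|\le\min\{\rho,x^{-2}\}$.
Hence (ii) implies (iii). \qed

\vskip4mm
{\bf Proof of Theorem 1.4.} We may take $\lambda_1=\lambda$ in (1.2). Consider
the laws on the line with mean zero, variance one, and cumulants
$|\kappa_q|\le b_q$ for all $q\ge3$. Each moment is bounded on this class.
Therefore the class is compact in the metric $W$, and the cumulants are
continuous on it. Its members are determined by their cumulants, since
$\sum b_qz^q/q!$ has a positive radius of convergence. By compactness, there
are $q_0\ge3$ and $\delta_0>0$, depending on $\ep$ and $\lambda$ only, such
that two members are within $\ep$ in $W$ as soon as their cumulants of orders
$3,\dots,q_0$ differ by at most $\delta_0$.

Let $\nu$ be the average of the measures $\nu_3,\dots,\nu_{q_0}$ from
Proposition 5.2, so that $\|w\|_{\nu_q}^3\le q_0\|w\|_\nu^3$. Choose
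$\delta\in(0,1]$ with $30\,q\,b_q\,(q_0\delta)^{1/6}\le\delta_0$ for
$3\le q\le q_0$, and take $V$ and $\tau$ from Lemma 3.3.

Given $\theta$, we run an energy increment argument, as in the weak regularity
lemma of Frieze and Kannan \cite{FK}. Start from $E=\{0\}$ and put
$w=\theta-P_E\theta$. If $|\ip{w}{v}|>\tau\delta$ for some $v\in V$, replace
$E$ by $E+\R v$ and update $w$. This decreases $|w|^2$ by more than
$(\tau\delta)^2$, so the process stops after at most $(\tau\delta)^{-2}$
steps. At the end, either $|w|\le\delta$, or Lemma 3.3 applies to $w/|w|$. In
both cases $\|w\|_\nu^3\le\delta$.

Put $\eta=P_E\theta$. By Lemma 5.1, the laws of $S_\theta$ and
$\ip{X}{\eta}+|w|Z$ belong to the above class. Their cumulants of order
$q\ge3$ are $K_q(\theta,\dots,\theta)$ and $K_q(\eta,\dots,\eta)$. The
difference is a sum of $q$ terms $K_q(w,u_2,\dots,u_q)$ with
$u_j\in\{\theta,\eta\}$. By Proposition 5.2, it is at most $\delta_0$ in
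absolute value for $q\le q_0$. Thus any integer
$s\ge\max\{4/\delta,(\tau\delta)^{-2}\}$ will do. \qed

\section{{\bf Optimality and Examples}}

\noindent
The next statement shows that (1.4) has the right order on the whole range
$n^{-1/2}\le L\le1$.

\vskip4mm
{\bf Proposition 8.1.} {\sl If $m\ge1$ and $n\ge m(m+1)/2$, there is an
isotropic log-concave $X$ in $\R^n$ such that, for any random orthonormal
basis, some $\theta\in\S^{n-1}$ satisfies
$$
\zeta_3(F_\theta,\Phi)\ge\frac1{3\sqrt m},\qquad L(\theta)\le\frac cm .
$$}

{\bf Proof.} Let $\Gamma=\sum_{j=1}^{m+1}g_jg_j^T$, where $g_j$ are
independent standard Gaussian vectors in $\R^m$. This Wishart matrix has
density proportional to $e^{-\Tr\Gamma/2}$ on the cone of positive definite
matrices, and $\Var(\Tr A\Gamma)=2(m+1)|A|^2$ for symmetric $A$. Hence
$(\Gamma-(m+1)I_m)/\sqrt{2(m+1)}$ is isotropic and log-concave in the space of
symmetric matrices. Append independent standard normal coordinates to obtain
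$X$ in $\R^n$.

For $\theta=uu^T$ with $u\in\S^{m-1}$, the sum $S_\theta$ is a normalized
$\chi^2_{m+1}$ variable, so $\E S_\theta^3=\sqrt{8/(m+1)}$. The test function
$x^3/6$ gives the first inequality.

Now let $u$ be uniform on $\S^{m-1}$. For symmetric $B$ with trace zero,
$\E|\ip{Bg_1}{g_1}|^3\le c|B|^3$, while $\E|g_1|^6\ge m^3$. It follows that,
for any symmetric $B$,
$$
\E_u|\ip{Bu}{u}|^3\le c\,m^{-3}\big(|\Tr B|^3+|B|^3\big).
$$
Let $B_j$ be the matrix components of the vectors of an orthonormal basis of
$\R^n$. Then $|B_j|\le1$, $\sum|B_j|^2=m(m+1)/2$ and $\sum(\Tr B_j)^2=m$.
Therefore $\E_uL(uu^T)\le c\,m^{-3}(m^{3/2}+m^2)$, and some $u$ satisfies the
second inequality. \qed

\vskip4mm
For well-spread families of directions a single scale is enough. One then
gets explicit bounds, and in the Kantorovich distance.

\vskip4mm
{\bf Proposition 8.2.} {\sl For any probability measure $\pi$ on $\S^{n-1}$,
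$$
\int W(F_\theta,\Phi)^2\,d\pi(\theta)\le\frac{4n}{\lambda_1^2}\,\beta,\qquad
\beta=\max_{v\in{\rm supp}\,\pi}\int|\ip{\theta}{v}|^3\,d\pi(\theta).
$$}

{\bf Proof.} Since $W(F_\theta,\Phi)$ is continuous in $\theta$, we may
approximate $\pi$ within its support and assume that
$\pi=\sum p_i\delta_{\theta^{(i)}}$ is a finite sum. Let $h_i$ be smooth with
$|h_i'|\le1$, and put $a_i=\E h_i(S_{\theta^{(i)}})-\E h_i(Z)$. Stein's
equation $f_i'(x)-xf_i(x)=h_i(x)-\E h_i(Z)$ has a solution with
$|f_i''|\le2$ (\cite[Lemma 2.4]{CGS}). The field
$g(x)=\sum p_ia_if_i(\ip{x}{\theta^{(i)}})\,\theta^{(i)}$ satisfies
$$
\E[\dv g(X)-\ip{X}{g(X)}]=\sum_ip_ia_i^2
$$
and
$$
|\nabla^2g|^2\le4\sum_{i,j}p_ip_j|a_ia_j|\,
|\ip{\theta^{(i)}}{\theta^{(j)}}|^3\le4\beta\sum_ip_ia_i^2 .
$$
Apply Lemma 2.1 and take the supremum over the $h_i$. \qed

\vskip4mm
For instance, suppose that unit vectors $v_1,\dots,v_N$ satisfy
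$\sum v_iv_i^T=\frac Nn I_n$ and $|\ip{v_i}{v_j}|\le\delta$ for $i\ne j$. Then
$$
\frac1N\sum_{i=1}^NW(F_{v_i},\Phi)^2\le
\frac4{\lambda_1^2}\Big(\frac nN+\delta\Big).
$$
So, once $N/n\to\infty$ and $\delta\to0$, most directions of one fixed list
are Gaussian for any given isotropic convex body. An orthonormal basis, where
$N=n$, does not have this property.

If the law of $X$ is invariant under a compact group $G$ of orthogonal maps,
then $F_\theta$ is constant on orbits. Hence, for every $\theta\in\S^{n-1}$,
\begin{equation}
W(F_\theta,\Phi)^2\le\frac{4n}{\lambda_1^2}\int_G|\ip{g\theta}{\theta}|^3\,dg,
\tag{8.1}
\end{equation}
where $dg$ is the Haar probability measure. We end with an application.

\vskip4mm
{\bf Corollary 8.3.} {\sl Let $(B_{ij})$ be uniformly distributed on the
polytope of $m\times m$ doubly stochastic matrices, $m\ge2$. Let $A=(a_{ij})$
have zero row and column sums, with $|A|=1$. Then the distribution function
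$F$ of $\sum a_{ij}B_{ij}$, normalized to have variance one, satisfies
$$
W(F,\Phi)\le c\,\Big(\sum_{i,j}|a_{ij}|^3+m^{-1/4}\Big).
$$}

{\bf Proof.} Permutations of rows and columns act irreducibly on the
$(m-1)^2$-dimensional space of matrices with zero row and column sums. Hence
$B-\E B$ is a multiple of an isotropic log-concave vector in this space, and
(8.1) and (1.3) give $W(F,\Phi)^2\le cm^2\,\E|T|^3$. Here
$T=\sum a_{ij}a_{\sigma(i)\tau(j)}$, with independent uniform permutations
$\sigma,\tau$.

We use a Rosenthal-type inequality. If $(r_{ij})$ has zero row and column
sums and $R=\sum r_{i\sigma(i)}$, then
\begin{equation}
\E R^2=\frac1{m-1}\sum r_{ij}^2,\qquad
\E|R|^3\le c\,\Big(\frac1m\sum r_{ij}^2\Big)^{3/2}+\frac cm\sum|r_{ij}|^3.
\tag{8.2}
\end{equation}
The identity is classical. For the inequality, let $\Delta_{ij}$ be the change
in $R$ caused by the transposition which forces $\sigma(i)=j$. It is a signed
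sum of four entries, each uniformly distributed when $i,j$ are uniform. So
$\sum\E|\Delta_{ij}|^q\le4^q\sum|r_{ij}|^q$ for $q=2,3$. With $u(x)=x|x|$,
$$
\E|R|^3=\frac1m\sum r_{ij}\,\E[u(R+\Delta_{ij})-u(R)]\le
\frac1m\sum|r_{ij}|\,\E\big(2|R|\,|\Delta_{ij}|+\Delta_{ij}^2\big),
$$
and H\"older's inequality gives (8.2).

Given $\tau$, apply (8.2) to $r_{ik}=\sum_ja_{ij}a_{k\tau(j)}$. We have
$\sum r_{ik}^2\le|A|^4=1$ and $\E\sum r_{ik}^2=1/(m-1)$. A second application
of (8.2), to each $r_{ik}$ as a function of $\tau$, gives
$\sum\E|r_{ik}|^3\le cm^{-3/2}+cm^{-1}(\sum|a_{ij}|^3)^2$. Altogether,
$\E|T|^3\le cm^{-5/2}+cm^{-2}(\sum|a_{ij}|^3)^2$. \qed

\end{document}
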